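\documentclass[12pt]{article}
\title{Uniform Sorting Networks Are Not Nested}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dof}{\bf\boldmath}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}
\maketitle
\renewcommand{\thefootnote}{}
\footnotetext{{\bf Key words:} sorting network, reduced word, subnetwork,
coupling}
\footnotetext{{\bf 2020 Mathematics Subject Classifications:} 60C05, 05A16,
68P10}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
  Angel and Holroyd asked whether a uniformly random sorting network on $n$
  particles can be obtained from one on $n+1$ particles by deleting a
  suitably chosen particle. We show that for all large $n$ it cannot, even
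  if up to $cn$ extra particles are provided and the ones to be deleted are
  chosen after inspecting the whole network. The obstruction is the cocktail
  shaker sort, which admits exponentially fewer extensions than an average
  network. We also show that when the deleted particles are chosen uniformly
  at random, the result stays a positive total variation distance from
  uniform, and that the distance tends to $1$ if their number tends to
  infinity. In the other direction, the coupling does exist when the larger
  network is sufficiently large.
\end{abstract}

\section{Introduction}

Place particles $1,\ldots,n$ in a row, in increasing order from left to
right. A {\dof swap} at location $s$ exchanges the particles in positions $s$
and $s+1$. An $n$-particle {\dof sorting network} is a sequence
$(s_1,\ldots,s_N)$ of $N:=\binom n2$ swap locations that reverses the row.
Every pair of particles is then exchanged exactly once, and we say that the
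two particles {\dof meet} at that swap. Let $R_n$ be the number of such
networks, and let $\omega_n$ be one chosen uniformly at random.

For a set $B$ of particles of a network $\omega$, the {\dof subnetwork}
$\omega|_B$ is the $|B|$-particle network that records the successive changes
in the relative order of the members of $B$. We say that $\omega$
{\dof contains} $\xi$ if $\omega|_B=\xi$ for some $B$. For $n\le n'$, write
$\omega^{n'}_n$ for $\omega_{n'}|_A$, where $A$ is a uniformly random set of
$n$ particles, independent of $\omega_{n'}$.

Uniform sorting networks were introduced in \cite{ahrv}. Angel and Holroyd
\cite{ah} used a Polya urn to show that $\omega^{n'}_n$ and $\omega_n$ have
the same expected number of swaps at each location, and they ended with two
questions. The first concerned the limit of $\omega^{n'}_n$ as $n'\to\infty$.
It was answered by Dauvergne \cite{dauvergne} as part of the proof of the
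great circle conjecture. The second was prompted by the urn, which couples
the first swaps of all the $\omega_n$. It asked for a natural coupling of the
networks themselves, and in particular whether one can arrange that
$\omega_n=\omega_{n+1}|_B$ for some random set $B$. Such a coupling would
allow uniform networks to be grown one particle at a time. Our main result
shows that it does not exist.

We compare the two sides at one particular network. The {\dof cocktail
network} $\kappa_n$ (the cocktail shaker sort of \cite{knuth}) consists of
$n-1$ {\dof rounds}. All particles are initially {\dof active}. In an odd
round the leftmost active particle moves to the right past all the other
active ones, and in an even round the rightmost moves to the left past all
the others. The moving particle is the {\dof runner} of the round, and it
{\dof retires} when the round ends. For example,
$\kappa_5=(1,2,3,4,\;3,2,1,\;2,3,\;2)$.

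\begin{thm}\label{main}
  For every $\theta\in(0,1)$ there exist $c>0$ and $n_0$ such that, whenever
  $n\ge n_0$ and $n<n'\le(1+c)n$,
  \[
  \P(\omega_{n'}\text{ contains }\kappa_n)
  \le\theta^{\,n(n'-n)}\,\P(\omega_n=\kappa_n).
  \]
  In particular, for such $n,n'$ there is no coupling of $\omega_n$,
  $\omega_{n'}$ and a random set $B$ in which $\omega_n=\omega_{n'}|_B$
  almost surely.
\end{thm}

The second assertion follows at once from the first. No assumption is made on
$B$, which may depend on $\omega_{n'}$ in any way. When $B$ is uniformly
random, we prove that the discrepancy is visible in a typical sample, whatever
the value of $n'$. Let $\tv$ denote the total variation distance between
laws.

\begin{thm}\label{random}
  For every sequence $n'=n'(n)>n$,
  \[
  \liminf_{n\to\infty}\tv(\omega^{n'}_n,\omega_n)>0.
  \]
  If $n'-n\to\infty$ then $\tv(\omega^{n'}_n,\omega_n)\to1$.
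\end{thm}

Some upper bound on $n'$ is needed in Theorem \ref{main}, as the next result
shows. It is a consequence of the pattern theorem of Angel, Gorin and Holroyd
\cite{pattern}.

\begin{prop}\label{eventually}
  For each $n$ and all sufficiently large $n'$, there is a coupling in which
  $\omega_n=\omega_{n'}|_B$ almost surely for some random set $B$.
\end{prop}

The closest positive result on growth is due to Young \cite{young}. It
concerns {\dof Macdonald's distribution}, which gives the network
$(s_1,\ldots,s_N)$ probability $s_1s_2\cdots s_N/N!$. (These numbers sum to
$1$ by \cite[(6.11)]{macdonald}.) Young's Markov growth process for this
distribution inserts new swaps and also displaces existing ones. Our method
shows that no growth process for it can simply insert particles.

\begin{cor}\label{mac}
  For all large $n$, networks on $n$ and $n+1$ particles with Macdonald's
  distribution cannot be coupled so that the second almost surely contains
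  the first.
\end{cor}

We should be plain about the limits of these results. Theorem \ref{main}
allows every choice of $B$, but the probability of failure that it exhibits
is only of order $1/R_n$. Theorem \ref{random} exhibits a large probability
of failure, but only for uniform $B$. We have not been able to obtain both
features together. Nor do we settle the main quantitative problem left by
\cite{ahrv,dauvergne}, which is whether the trajectories lie within
$n^{1/2+o(1)}$ of sine curves.

\section{Proof of main result}

An {\dof extension} of an $m$-particle network $\xi$ is an $(m+1)$-particle
network together with a distinguished particle $\gamma$ whose deletion leaves
$\xi$. The average number of extensions is $(m+1)R_{m+1}/R_m$. Counting the
ways to insert one particle is a standard device for pseudoline arrangements;
see Knuth \cite{axioms}. Here we must also account for the times at which
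the new particle moves.

\begin{lemma}\label{ratio}
  For $m\ge2$ we have $R_{m+1}/R_m\ge(m/4)^m$.
\end{lemma}

\begin{proof}
  Let $M=\binom m2$. Stanley \cite{stanley} proved that
  $R_m=M!/\prod_{i=1}^{m-1}(2i-1)^{m-i}$. Hence
  \[
  \frac{R_{m+1}}{R_m}=\frac{(M+1)(M+2)\cdots(M+m)}{1\cdot3\cdots(2m-1)}.
  \]
  The numerator is at least $(m^2/4)^m$. The denominator is at most $m^m$, by
  the inequality of arithmetic and geometric means.
\end{proof}

Networks that are close to the cocktail network fall far below this average.

\begin{prop}\label{few}
  For every $\theta\in(0,1)$ there exist $c>0$ and $n_0$ such that, if
  $n\ge n_0$ and $n\le m\le(1+c)n$, then every $m$-particle network
  containing $\kappa_n$ has at most $(\theta m)^m$ extensions.
\end{prop}

A network with $M$ swaps has $M+1$ {\dof slots}, numbered $0,\ldots,M$. Slot
$t$ is the period during which exactly $t$ of its swaps have taken place. In
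an extension, each swap involving $\gamma$ occurs in one of these slots. The
following lemma is the heart of the proof. It says that a particle added to
$\kappa_n$ must make many of its moves in a small set of slots, and that there
are not too many candidates for this set.

\begin{lemma}\label{thin}
  Let $0<\delta\le\varepsilon\le1/20$, let $n$ be sufficiently large in terms
  of $\delta$ and $\varepsilon$, and put
  \[
  (\alpha_1,\alpha_2,\alpha_3)=(\delta,\ \varepsilon,\ 1/4),\qquad
  (b_1,b_2,b_3)=(n,\ 5\delta n^2,\ \varepsilon^2n^2).
  \]
  There are families $\mathcal S_1,\mathcal S_2,\mathcal S_3$ of sets of slots
  of $\kappa_n$ with the following properties.
  \begin{enumerate}[(i)]
  \item Each $\mathcal S_i$ has at most $64^n$ members, each of size at most
    $b_i$.
  \item For every extension of $\kappa_n$ there exist $i$ and
    $S\in\mathcal S_i$ such that at least $\alpha_in$ of the swaps involving
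    $\gamma$ occur in slots of $S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We regard round $r$ as beginning immediately after the last swap of round
  $r-1$, or at the outset if $r=1$. It thus comprises the $n-r$ slots that
  precede its own swaps. The final slot is assigned to the last round. During
  a round, the active particles other than the runner are called {\dof idle}.
  Runners of even rounds retire to the left of all active particles, and
  runners of odd rounds to the right.

  Put $L=\lceil\varepsilon n\rceil$ and $r_0=n-L$. Call round $r$
  {\dof early} if $r<r_0$, and {\dof late} otherwise. The $L+1$ particles
  that are active at the beginning of round $r_0$ form the {\dof core}. They
  are idle in every early round.

  Fix an extension. A {\dof hit} is an early round in which $\gamma$ meets
  the runner of that round. Let $h$ be the number of hits. We distinguish
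  three cases.

  \medskip\noindent{\em Case 1: $h\ge\delta n$.}
  At any moment, let $p$ be the number of idle particles to the left of
  $\gamma$. When $\gamma$ meets the runner the two are adjacent, so the runner
  also has $p$ idle particles to its left. Therefore the round and the value
  of $p$ determine the slot of this meeting.

  Initially $p\le n$. It changes by at most $1$ at each of the $n$ swaps
  involving $\gamma$ and at the beginning of each round, and at no other time.
  Its values $p_1,\ldots,p_h$ at the successive meetings with runners in hits
  therefore satisfy
  \[
  p_1+|p_2-p_1|+\cdots+|p_h-p_{h-1}|\le3n.
  \]
  There are at most $2^n$ choices for the set of hits. Given this set, there
  are at most $2^h\binom{3n+h}{h}\le2^{5n}$ such sequences. Let
  $\mathcal S_1$ consist of all the sets of $h$ slots that arise in this way.
  It has the required properties.

  \medskip\noindent{\em Case 2: $h<\delta n$, and $\gamma$ meets at least $L$
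  idle particles in early rounds.}
  Say that $\gamma$ is {\dof inside} at $r$ if there are active particles on
  both sides of it at the beginning of round $r$. We claim that if $\gamma$ is
  inside at $r$, where $2\le r\le r_0-1$, then round $r-1$ or round $r$ is a
  hit.

  Suppose not. We take $r$ odd, the other parity being the mirror image. Let
  $z$ be the rightmost active particle at the beginning of round $r$, so that
  $z$ is then to the right of $\gamma$. The runner of round $r$ starts to the
  left of $\gamma$. It does not meet $\gamma$ in this round, and it finishes
  to the right of $z$. So $z$ is to the left of $\gamma$ at the end of round
  $r$. Likewise, the runner of round $r-1$ finishes to the left of $\gamma$,
  does not meet $\gamma$ in its round, and started to the right of $z$. So $z$
  was to the left of $\gamma$ at the beginning of round $r-1$. Thus $z$ and
  $\gamma$ meet twice, which is impossible. This proves the claim.

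  Consequently $\gamma$ is inside at no more than $2h+2$ values
  $r\in\{1,\ldots,r_0\}$. Consider an early round $r$ such that $\gamma$ is
  inside at neither $r$ nor $r+1$. If $\gamma$ is on the same side of the
  active particles at the beginnings of rounds $r$ and $r+1$, then it meets no
  idle particle in round $r$. If it is on opposite sides, then it meets the
  whole core in round $r$, and this can happen for only one $r$.

  Hence the early meetings with idle particles are confined to at most
  $4h+5\le5\delta n$ rounds, and there are at least $\varepsilon n$ such
  meetings. We let $\mathcal S_2$ consist of all unions of at most $5\delta n$
  rounds. It has at most $2^n$ members, each of size at most $5\delta n^2$.

  \medskip\noindent{\em Case 3: $h<\delta n$, and $\gamma$ meets fewer than
  $L$ idle particles in early rounds.}
  To meet a particle that has already retired on the left, $\gamma$ must be to
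  the left of the entire core, and similarly on the right. It cannot do both
  during the early rounds, because in between it would meet all $L+1$ core
  particles. So there is a side on which it meets no retired particle during
  the early rounds.

  At least $(r_0-2)/2$ runners of early rounds retire on that side. During
  the early rounds, $\gamma$ meets fewer than $L$ of them while they are idle
  and fewer than $\delta n$ while they are running. It must meet all the
  others in late rounds. Their number is at least
  \[
  \frac{n-L-2}{2}-L-\delta n\ge\frac n4.
  \]
  The late rounds comprise $\binom{L+1}2+1\le\varepsilon^2n^2$ slots. We let
  $\mathcal S_3$ have this set of slots as its only member.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
  Put $K=512e$. Choose $\varepsilon\le1/20$, then $\delta\le\varepsilon$, and
  then $c\le\min(\delta,\varepsilon^2)$, so small that each of
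  \begin{equation}\label{constants}
    K(4\varepsilon^2)^{1/8},\qquad K(12\delta)^{\varepsilon/2},\qquad
    K(4c)^{\delta/2}
  \end{equation}
  is at most $\theta/3$. Let $n$ be large. Let $\xi$ be an $m$-particle
  network, fix $B$ with $\xi|_B=\kappa_n$, and write $M=\binom m2$.

  An extension of $\xi$ is determined by the initial position of $\gamma$, the
  sequence of directions of its $m$ moves, and the multiset of the $m$ slots
  of $\xi$ in which these moves occur. Indeed, these data give the position of
  $\gamma$ at all times, and so they tell us which swap locations of $\xi$
  must be increased by $1$. There are at most $(m+1)2^m\le4^m$ choices for the
  first two items. It remains to count the possible multisets.

  Each slot of $\kappa_n$ is a union of consecutive slots of $\xi$, and $\xi$
  has $M-N\le cm^2$ more slots in total. A set $S\in\mathcal S_i$ therefore
  corresponds to a set $\widetilde S$ of at most $b_i+cm^2\le\rho_im^2$ slots
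  of $\xi$, where
  \[
  (\rho_1,\rho_2,\rho_3)=(2c,\ 6\delta,\ 2\varepsilon^2).
  \]
  Restricting an extension of $\xi$ to $B$ together with $\gamma$ gives an
  extension of $\kappa_n$. By Lemma \ref{thin}, there exist $i$ and
  $S\in\mathcal S_i$ such that our multiset has at least
  $j:=\lceil\alpha_in\rceil$ elements in $\widetilde S$.

  A set of size $k$ has at most $(k+j)^j/j!$ multisets of size $j$. For large
  $n$ we have $m\le\rho_im^2$ and $M+1+m\le m^2$. So for given $i$ and $S$,
  the number of multisets is at most
  \[
  \frac{(2\rho_im^2)^j}{j!}\cdot\frac{(m^2)^{m-j}}{(m-j)!}
  \le(2\rho_i)^j\,\frac{2^mm^{2m}}{m!}\le(2\rho_i)^j(2em)^m.
  \]
  Now $2\rho_i<1$ by \eqref{constants}, and $j\ge\alpha_im/2$. Summing over
  $i$ and $S$, the number of extensions is at most
  \[
  \sum_{i=1}^34^m\,64^m\,(2em)^m(2\rho_i)^{\alpha_im/2}
  =\sum_{i=1}^3\big(K(2\rho_i)^{\alpha_i/2}\,m\big)^m.
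  \]
  By \eqref{constants} this is at most $3(\theta m/3)^m\le(\theta m)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Apply Proposition \ref{few} with $\theta/4$ in place of $\theta$. Suppose
  that an $n'$-particle network contains $\kappa_n$. Deleting the other
  particles one at a time, we see that it can be built from $\kappa_n$ by
  $n'-n$ successive extensions, and that every network along the way contains
  $\kappa_n$. By Lemma \ref{ratio}, the number of such networks is at most
  \[
  \prod_{m=n}^{n'-1}\Big(\frac{\theta m}4\Big)^m
  \le\prod_{m=n}^{n'-1}\theta^m\,\frac{R_{m+1}}{R_m}
  \le\theta^{\,n(n'-n)}\,\frac{R_{n'}}{R_n}.
  \]
  Dividing by $R_{n'}$ completes the proof.
\end{proof}

\section{Proofs of additional results}

For Theorem \ref{random} we use a statistic that fluctuates unusually little
in a uniform network. For three particles $a,b,d$ of a network $\omega$, let
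$O(a,b,d)$ be $+1$ if their subnetwork is $(2,1,2)$ and $-1$ if it is
$(1,2,1)$. Let $T(\omega)$ be the sum of $O$ over all unordered triples.

\begin{lemma}\label{T}
  For $n\ge2$ we have $\E T(\omega_n)^2=\binom{n+1}4$ and
  $\E\exp(\pm T(\omega_n)/n^2)\le e^{1/2}$.
\end{lemma}

\begin{proof}
  Put $u_t=s_t-n/2$. Then $2u_t$ is the number of particles to the left of
  the $t$th swapping pair minus the number to its right. Counting the
  contribution of each triple gives $T=2\sum_tu_t$.

  Fomin and Kirillov \cite{fk} proved that the sum of $\prod_t(x+s_t)$ over
  all $n$-particle networks is $N!\prod_{i<j}(2x+i+j-1)/(i+j-1)$. Dividing by
  the leading coefficient and changing the variable, we obtain
  \begin{equation}\label{fk}
    \E\prod_{t=1}^N(1+zu_t)=\prod_{1\le i<j\le n}(1+zv_{ij}),\qquad
    v_{ij}:=\frac{i+j-n-1}2.
  \end{equation}
  Here $\sum v_{ij}=0$ and $\sum v_{ij}^2=N(n-2)(n+1)/24$.

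  All the $s_t$ have the same law \cite{ahrv}. By \cite{ah}, $s_t-1$ is
  distributed as the number of white balls added in $n-2$ steps of a Polya urn
  started with $3/2$ balls of each color. So $\E u_t^2=(n-2)(n+1)/16$.
  Comparing coefficients of $z^2$ in \eqref{fk} gives
  \[
  \E T^2=4\Big(\sum_t\E u_t^2-\sum_{i<j}v_{ij}^2\Big)
  =\frac{N(n-2)(n+1)}{12}=\binom{n+1}4.
  \]

  Finally, take $z=\pm2/n^2$ in \eqref{fk}, and use
  $e^{y-y^2}\le1+y\le e^y$ for $|y|\le1/2$. The right side of \eqref{fk} is
  at most $1$, and $z^2\sum_tu_t^2\le1/2$. This gives the exponential bound.
\end{proof}

Let $X_1,X_2,\ldots$ be independent points with the Archimedes density
$(2\pi)^{-1}(1-x^2-y^2)^{-1/2}$ on the unit disc. Projecting
$X_1,\ldots,X_m$ onto a line that rotates through angle $\pi$, starting from
the horizontal, produces a sorting network. Dauvergne
\cite[Theorem 6]{dauvergne} proved that for fixed $m$ this network is the
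limit in law of $\omega^{n'}_m$ as $n'\to\infty$.

For three points, $O$ records whether the one with the middle $x$-coordinate
lies above or below the segment joining the other two. We may choose the
direction of rotation so that $+1$ means above. Define
$\ell(p)=\E\,O(p,X_2,X_3)$.

\begin{lemma}\label{ell}
  We have $\E\ell(X_1)=0$ and $\beta:=\E\ell(X_1)^2>0$.
\end{lemma}

\begin{proof}
  Reflection in the $x$-axis changes the sign of $O$, which gives the first
  claim. Let $p_0=(0,1)$. With probability $1/2$ the points $X_2,X_3$ are on
  opposite sides of the $y$-axis, and then $O(p_0,X_2,X_3)=1$. With positive
  probability they are on the same side and $O=1$. So $\ell(p_0)>0$. By
  bounded convergence $\ell$ is continuous at $p_0$, so it is positive on a
  set of positive Archimedes measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
  By passing to subsequences, it suffices to treat the case where $k:=n'-n$ is
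  constant and the case where $k\to\infty$.

  Suppose first that $k$ is constant. Write $T=T(\omega_{n'})$, and let $T_a$
  be the sum of $O$ over the triples containing $a$. Then $|T_a|\le n'^2$ and
  $\sum_aT_a=3T$. If $a_1,\ldots,a_k$ are the deleted particles, in random
  order, then
  \begin{equation}\label{delete}
    T(\omega^{n'}_n)=T-\sum_{i=1}^kT_{a_i}+O(n).
  \end{equation}
  By Lemma \ref{T} and the identity $\sum_aT_a=3T$, both $\E TT_{a_1}$ and
  (if $k\ge2$) $\E T_{a_1}T_{a_2}$ are $O(n^3)$. On expanding $T_{a_1}^2$, all
  but $O(n^3)$ of the terms involve five distinct particles. Dauvergne's
  theorem with $m=5$ therefore gives $\E T_{a_1}^2=(\beta/4+o(1))n^4$. Using
  Lemma \ref{T} again,
  \[
  n^{-4}\big(\E T(\omega^{n'}_n)^2-\E T(\omega_n)^2\big)\longrightarrow
  k\beta/4>0.
  \]
  By Lemma \ref{T} and \eqref{delete}, both $T(\omega_n)/n^2$ and
  $T(\omega^{n'}_n)/n^2$ have bounded fourth moments. If the total variation
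  distance tended to $0$ along a subsequence, the difference of their second
  moments would do so too. This proves the first case.

  Now suppose that $k\to\infty$, and fix $j$. For large $n$ we can generate
  the random set $A$ as follows. Choose a uniformly random set $A_0$ of $n-j$
  particles, and $2j$ further distinct uniformly random particles
  $a_1,a_1',\ldots,a_j,a_j'$. Add to $A_0$ one member of each pair
  $\{a_i,a_i'\}$, selected by independent fair signs
  $\epsilon_1,\ldots,\epsilon_j$. For $a\notin A_0$, let $Y_a$ be the average
  of $O(a,b,d)$ over pairs $\{b,d\}\subset A_0$, and put
  $D_i=(Y_{a_i}-Y_{a_i'})/2$. Triples with two or more members outside $A_0$
  contribute $O(n)$ to $T$, so
  \begin{equation}\label{signs}
    T(\omega_{n'}|_A)=W+\binom{n-j}2\sum_{i=1}^j\epsilon_iD_i+O(n),
  \end{equation}
  where $W$ and the $D_i$ do not depend on the signs.

  Up to $o(1)$, each mixed moment of $Y_{a_1},Y_{a_1'},\ldots,Y_{a_j'}$ is the
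  expectation of a product of values of $O$ on a fixed number of distinct
  random particles. By Dauvergne's theorem and the method of moments, these
  $2j$ bounded variables converge jointly to independent copies of
  $\ell(X_1)$. By Lemma \ref{ell} there are $\eta,q>0$, not depending on $j$,
  such that
  \[
  \lim_{j\to\infty}\ \liminf_{n\to\infty}\
  \P\big(\#\{i:|D_i|>\eta\}\ge qj\big)=1.
  \]

  Erd\H{o}s' form of the Littlewood--Offord inequality \cite{erdos} states
  that if at least $r$ of the numbers $D_i$ exceed $\eta$ in absolute value,
  then $\sum_i\epsilon_iD_i$ lies in any given interval of length $\eta$ with
  probability at most $C/\sqrt r$, for an absolute constant $C$. Fix $H>0$.
  By \eqref{signs}, for large $n$ the event $|T(\omega_{n'}|_A)|\le Hn^2$
  confines this sum to an interval of length $5H$ that does not depend on the
  signs. Letting $n\to\infty$ and then $j\to\infty$ gives
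  \[
  \P\big(|T(\omega^{n'}_n)|\le Hn^2\big)\longrightarrow0.
  \]
  On the other hand $\P(|T(\omega_n)|>Hn^2)\le H^{-2}$ by Lemma \ref{T}. Since
  $H$ is arbitrary, the total variation distance tends to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eventually}]
  Fix an $n$-particle network $\xi$. The pattern theorem \cite{pattern}
  implies that, with probability tending to $1$ as $n'\to\infty$, there are
  $n$ consecutive positions and a time interval of $\omega_{n'}$ during which
  no particle enters or leaves these positions, and the swaps within them form
  a translate of $\xi$. All pairs of the particles concerned meet during this
  interval, so their subnetwork is $\xi$.

  Let $E$ be the event that $\omega_{n'}$ contains every $n$-particle network.
  For large $n'$ we thus have $\P(E^c)<1/R_n$. On $E^c$ take
  $B=\{1,\ldots,n\}$, and let $q(\xi)=\P(E^c,\ \omega_{n'}|_B=\xi)$, which is
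  less than $1/R_n$. On $E$, independently select $\xi$ with probability
  $(1/R_n-q(\xi))/\P(E)$, and take any $B$ with $\omega_{n'}|_B=\xi$. Then
  $\omega_{n'}|_B$ is uniform.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mac}]
  Let $\kappa_n=(s_1,\ldots,s_N)$. The swap locations in round $r$ are
  distinct and lie between $r/2$ and $n$, so
  \[
  \sum_{t=1}^N\frac1{s_t}\le\sum_{r=1}^{n}\Big(\frac2r+\log\frac{2n}r\Big)
  \le4n.
  \]
  In an extension of $\kappa_n$, each old swap location increases by at most
  $1$, and there are $n$ new swaps, each at a location at most $n$. The
  product of the locations therefore grows by a factor at most $e^{4n}n^n$.
  The normalizing constant grows by the factor $(N+n)!/N!\ge(n^2/4)^n$.

  By Proposition \ref{few} with $m=n$, the probability that the larger network
  contains $\kappa_n$ is at most $(4e^4\theta)^n$ times the probability that
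  the smaller network equals $\kappa_n$. Take $\theta<1/(4e^4)$.
\end{proof}

\section*{Open questions}

\begin{enumerate}[(i)]
\item Is it true that $\P(\omega_n=\omega_{n+1}|_B)\to0$ for every sequence of
  couplings and every choice of the random set $B$? This would follow if a
  typical network had exponentially fewer extensions than the average, as
  $\kappa_n$ does.

\item Let $\nu(n)$ be the least $n'>n$ for which $\omega_n$ can be realized as
  a subnetwork of $\omega_{n'}$. We have shown that
  $(1+c)n<\nu(n)<\infty$ for large $n$. Does $\nu(n)$ grow exponentially?

\item Is there a natural coupling of $\omega_n$ and $\omega_{n+1}$ in which a
  particle is inserted and existing swaps are allowed to shift, as they are in
  \cite{young}?
\end{enumerate}

\end{document}
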